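\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rufpp}{\mbox{$\mathsf{Round}$-$\mathsf{UFPP}$}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cmax}{c_{\max}}
\newcommand{\unitcol}{\mathtt{UnitCol}}
\newcommand{\sched}{\mathtt{Schedule}}

\title{A Simpler Algorithm for Scheduling Unsplittable Flows on Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \rufpp, $n$ flows on a path with $m$ capacitated edges must be divided into
as few feasible rounds as possible. Jahanjou, Kantor and Rajaraman gave an
online $O(\min(\log m,\log\log\cmax))$-competitive algorithm and an offline
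$O(\min(\log n,\log m,\log\log\cmax))$-approximation algorithm, where $\cmax$
is the largest capacity and the smallest is $1$. We give a short proof of their
theorem that relies on no other result. The idea is to spread each flow evenly
over a range of heights below its bottleneck capacity. A set of flows is
feasible if the resulting density is at most $1$ everywhere, and every feasible
set has density at most $10$. This holds for flows of all sizes, and it leads
directly to one algorithm that attains all of the bounds.
\end{abstract}

\section{Introduction}

An instance of \rufpp, also called \emph{capacitated interval coloring},
consists of a path with edge capacities and a set of flows, each with a subpath
and a size. The flows must be partitioned into the fewest possible
\emph{rounds}, so that no round sends more through an edge than its capacity.
For example, the rounds may be the frequencies of an optical line whose links
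have different bandwidths.

In the offline problem the whole input is given. In the online problem only the
path and its capacities are given, and each flow must receive its final round
when it arrives. The problem is NP-hard already for one edge, where it is bin
packing. It becomes easier under the \emph{no-bottleneck assumption} (NBA) that
no size exceeds the smallest capacity. We do not make this assumption.

\subsection{Previous work}\label{sec:prev}

Kierstead and Trotter~\cite{KT} found an optimal online algorithm for the case
where all sizes and capacities equal $1$. For unit capacities and arbitrary
sizes, Adamy and Erlebach~\cite{AE} obtained a constant competitive ratio,
which Narayanaswamy~\cite{N} and Azar et al.~\cite{AFLN} lowered to $10$.
Epstein, Erlebach and Levin~\cite{EEL} obtained a constant ratio under the NBA.
Without it, they proved an upper bound of $O(\log\cmax)$ and a deterministic
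lower bound of $\Omega(\log\log\log\cmax)$.

The theorem reproved here is the main result of Jahanjou, Kantor and
Rajaraman~\cite{JKR}. Their proof separates small flows from large ones. For
small flows it invokes an algorithm of~\cite{EEL}. Large flows are turned into
rectangles, and a coloring lemma of Bonsma, Schulz and Wiese~\cite{BSW} bounds
the loss in this step. The rectangles are grouped by how many lines of a fixed
family they meet. Each group gets its own subfamily of lines, is split again
modulo $3$, and is passed to the algorithm of~\cite{KT}.

Later work improves the offline ratio with heavier tools. Kar, Khan and
Wiese~\cite{KKW} reach $O(\log\log\min(n,m))$ using a configuration LP and the
rectangle coloring theorem of Chalermsook and Walczak~\cite{CW}. A linear bound
for coloring rectangles has recently been announced~\cite{GKRR}; any
polynomial-time version of it gives a constant offline ratio through the
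reduction in~\cite{JKR}. We know of no later improvement or simplification of
the online result.

\subsection{Our results}

We prove the theorem of~\cite{JKR} in full (Theorem~\ref{thm:main}).
\begin{itemize}
\item In \S\ref{sec:density} we associate a density with every set of flows and
show that it decides feasibility up to a factor of $10$
(Lemma~\ref{lem:density}). This is the new step. Its proof takes a few lines,
and it replaces both the small-flow algorithm of~\cite{EEL} and the coloring
lemma of~\cite{BSW}.
\item In \S\ref{sec:alg} we use the density to reduce the whole instance to unit
capacities, with a single partition of the flows. The algorithm takes a list of
$K$ heights and has ratio $O(\log K)$. Three choices of the list give the three
bounds in \S\ref{sec:final}.
\end{itemize}

The other ingredients are known, and we include their proofs so that nothing
is left to a citation. The unit-capacity algorithm of \S\ref{sec:unit} is a
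version of the layering method of~\cite{KT} and its weighted
extension~\cite{N,AFLN}. Lemma~\ref{lem:two} is a folklore argument from that
literature. Drawing a flow as a rectangle that hangs from its bottleneck
capacity is due to~\cite{BSW}; we stretch these rectangles and give them
fractional weights. Stabbing them with a few lines, at a cost logarithmic in
the number of lines, is the plan of~\cite{JKR}. Our rule for choosing the line
is the usual median recursion, as in~\cite{AKS}, written in terms of powers of
two.

\section{Preliminaries}

The path has $m$ edges, and edge $e$ has capacity $c_e$. As in~\cite{JKR},
capacities are scaled so that the smallest is $1$, and $\cmax$ is the largest.
The input $\cF$ consists of $n\ge1$ flows. A flow $f$ uses the edges of a
nonempty subpath and has size $\sigma_f>0$. For a set of flows $F$, let $F(e)$
be the set of its members that use $e$. Logarithms are to base $2$, and inside
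$O(\cdot)$ they are taken to be at least $1$.

\begin{definition}
A \emph{bottleneck edge} of $f$ is an edge of least capacity among those used
by $f$. Its capacity is denoted by $b_f$.
\end{definition}

We assume $\sigma_f\le b_f$, since otherwise there is no schedule.

\begin{definition}
Given nonnegative weights $w_f$, the \emph{$w$-load} of $F$ on $e$ is
$\sum_{f\in F(e)}w_f$. The set $F$ is \emph{feasible} if its $\sigma$-load on
every edge $e$ is at most $c_e$. The least number of feasible sets that
partition $F$ is denoted by $\chi(F)$.
\end{definition}

\begin{lemma}\label{lem:two}
Suppose that every flow of $F$ uses an edge, its \emph{witness}, on which $F$
has $w$-load at most $\lambda$. Then $F$ has $w$-load at most $2\lambda$ on
every edge.
\end{lemma}

\begin{proof}
Fix an edge $e$, and consider the flows of $F(e)$ whose witness is $e$ or lies
to its left. Each of them uses all edges from its witness to $e$. Hence they all
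use the rightmost of their witnesses, and their total weight is at most
$\lambda$. By symmetry the same bound holds for the rest of $F(e)$.
\end{proof}

\section{An online algorithm for unit capacities}\label{sec:unit}

In this section the flows arrive with weights $w_f\in(0,1]$, and we color them
so that each color has $w$-load at most $1$ on every edge. Let
$u_f=\min(1,4w_f)$. Call $f$ \emph{heavy} if $u_f=1$, and \emph{light}
otherwise. Procedure $\unitcol$ (Algorithm~\ref{alg:unit}) sorts the flows into
layers $1,2,\dots$ and spends four colors on each layer.

\begin{algorithm}[ht]
\DontPrintSemicolon
\SetKwInOut{Input}{input}\SetKwInOut{Output}{output}
\Input{The next flow $f$ and its weight $w_f$}
\Output{A color for $f$}
Put $f$ in the first layer $\ell\ge1$ such that, on every edge of $f$, the
earlier flows in layers $1,\dots,\ell$ have $u$-load less than $\ell$\;
\lIf{$f$ is light}{\Return $4\ell$}
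\Return the first of $4\ell-3,\,4\ell-2,\,4\ell-1$ not held by an earlier flow
that shares an edge with $f$\;
\caption{$\unitcol$}\label{alg:unit}
\end{algorithm}

\begin{lemma}\label{lem:unit}
$\unitcol$ colors every flow, and each color has $w$-load at most $1$ on every
edge. If $L$ is an integer and the input has $w$-load at most $L$ on every
edge, then only the colors $1,\dots,16L$ are used.
\end{lemma}

\begin{proof}
When $f$ arrives, the earlier flows have $u$-load at most $4(L-w_f)<4L$ on each
of its edges. So at most $4L$ layers are used, which gives the bound on the
colors.

Let $f$ be in layer $\ell$. By the minimality of $\ell$, it uses an edge $p_f$
on which layers $1,\dots,\ell-1$ had $u$-load at least $\ell-1$ when $f$ arrived
(for $\ell=1$, take any edge of $f$). Let $g$ be the last flow of layer $\ell$
to use $p_f$; possibly $g=f$. Just before $g$ was placed, layers $1,\dots,\ell$
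had $u$-load less than $\ell$ on $p_f$. Subtracting, the flows of layer $\ell$
other than $g$ have $u$-load less than $1$ on $p_f$. Therefore
\[
\text{on $p_f$, layer $\ell$ has $u$-load less than $2$ and at most one heavy
flow.}
\]
By Lemma~\ref{lem:two}, the layer has $u$-load at most $4$ on every edge. Its
light flows have $w_f=u_f/4$, so color $4\ell$ has $w$-load at most $1$.

Now consider only the heavy flows of the layer. Each such $f$ is alone on
$p_f$. Hence none is contained in another, and by Lemma~\ref{lem:two} at most
two use any edge. One that meets $f$ must use the first or the last edge of
$f$, so $f$ meets at most two others. Thus one of the three colors is always
free, and each of these colors has at most one flow on any edge.
\end{proof}

\section{Algorithms for general \rufpp\ instances}\label{sec:general}

We define the density in \S\ref{sec:density}, give the algorithm in
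\S\ref{sec:alg}, and deduce the theorem in \S\ref{sec:final}.

\subsection{The reduction from capacities to densities}\label{sec:density}

\begin{definition}
The \emph{window} and the \emph{weight} of a flow $f$ are
\[
W_f=\Bigl(\frac{b_f-\sigma_f}{2},\;b_f\Bigr],
\qquad
w_f=\frac{\sigma_f}{|W_f|}=\frac{2\sigma_f}{b_f+\sigma_f}\in(0,1],
\]
where $|W_f|$ is the length of the window. The \emph{density} of a set of flows
$F$ at edge $e$ and height $y>0$ is
\[
d_F(e,y)=\sum_{f\in F(e)\,:\;y\in W_f}w_f .
\]
\end{definition}

In other words, the size of $f$ is spread evenly over its window. The rectangle
of~\cite{BSW} corresponds to the window $(b_f-\sigma_f,b_f]$ and weight $1$.
Halving the lower endpoint ensures that
\begin{equation}\label{eq:window}
[\,b_f/2,\;b_f\,]\subseteq W_f\subseteq(0,b_f]
\end{equation}
however small the flow is. This is what lets us treat all flows alike.

\begin{lemma}\label{lem:density}
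Let $F$ be a set of flows.
\begin{enumerate}
\item[(a)] If $d_F(e,y)\le1$ for all $e$ and $y$, then $F$ is feasible.
\item[(b)] For all $e$ and $y$, we have $d_F(e,y)\le10\,\chi(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The window of every flow that uses $e$ lies in $(0,c_e]$. Hence
\[
\sum_{f\in F(e)}\sigma_f=\int_0^{c_e}d_F(e,y)\,dy\le c_e .
\]

(b) Density is additive over the rounds of a schedule, so we may assume that
$F$ is feasible. Fix $y$, let $G=\{f\in F: y\in W_f\}$, and take $f\in G$. On a
bottleneck edge of $f$, the other flows of $G$ have total size at most
$b_f-\sigma_f<2y$. Each $g\in G$ has $|W_g|\ge b_g/2\ge y/2$, so these flows
have total weight at most $4$. Including $f$, the $w$-load of $G$ on this edge
is at most $5$. By Lemma~\ref{lem:two}, the $w$-load of $G$ on any edge $e$,
which is $d_F(e,y)$, is at most $10$.
\end{proof}

\subsection{An algorithm for a given list of heights}\label{sec:alg}

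Suppose that we know heights $0<h_1<\dots<h_K$ such that every window contains
at least one of them. The \emph{rank} $\nu(j)$ of an index $j$ is the largest
$r$ for which $2^r$ divides $j$. Procedure $\sched$
(Algorithm~\ref{alg:sched}) keeps a separate copy of $\unitcol$ for each index,
and lets indices of equal rank share their rounds.

\begin{algorithm}[ht]
\DontPrintSemicolon
\SetKwInOut{Input}{input}\SetKwInOut{Output}{output}
\Input{The next flow $f$; the heights $h_1<\dots<h_K$}
\Output{A round for $f$, named by a pair of integers}
$j\leftarrow$ an index of largest rank among those with $h_j\in W_f$ (the
\emph{class} of $f$)\;
$a\leftarrow$ the color that the $j$th copy of $\unitcol$ gives to $f$ with
weight $w_f$\;
\Return $(\nu(j),a)$\;
\caption{$\sched$}\label{alg:sched}
\end{algorithm}

\begin{lemma}\label{lem:sched}
$\sched$ partitions $\cF$ online into at most
$160\,(\lfloor\log K\rfloor+1)\,\chi(\cF)$ feasible rounds.
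\end{lemma}

\begin{proof}
All windows of class $j$ contain $h_j$. So the $w$-load of this class on an edge
$e$ is at most $d_{\cF}(e,h_j)\le10\chi(\cF)$, by Lemma~\ref{lem:density}(b). By
Lemma~\ref{lem:unit}, every color $a$ is at most $160\chi(\cF)$. There are
$\lfloor\log K\rfloor+1$ ranks, and the bound on the number of rounds follows.

For feasibility, let $f$ and $g$ be in the same round, with different classes
$i<j$. Both $i$ and $j$ are odd multiples of the same power $2^r$, so the index
$k=i+2^r$ lies strictly between them and has larger rank. By the choice of
classes, $h_k$ is in neither window. Since $h_i\in W_f$ and $h_j\in W_g$, the
interval $W_f$ lies below $h_k$ and $W_g$ lies above it.

Thus the flows of a round whose windows contain a given height all have the
same class and the same color. By Lemma~\ref{lem:unit}, the round has density
at most $1$ everywhere. By Lemma~\ref{lem:density}(a), it is feasible.
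\end{proof}

\subsection{Putting it together}\label{sec:final}

\begin{theorem}[Jahanjou, Kantor and Rajaraman~\cite{JKR}]\label{thm:main}
\rufpp\ has a deterministic online algorithm with competitive ratio
$O(\min(\log m,\log\log\cmax))$, and a polynomial-time offline algorithm with
approximation ratio $O(\min(\log n,\log m,\log\log\cmax))$.
\end{theorem}

\begin{proof}
By~\eqref{eq:window}, each of the following lists meets every window:
\begin{enumerate}
\item[(i)] the powers of two in $[1,\cmax]$, with $K\le1+\log\cmax$;
\item[(ii)] the distinct edge capacities, with $K\le m$;
\item[(iii)] the distinct bottleneck capacities of the flows, with $K\le n$.
\end{enumerate}
The first two lists depend only on the path. Online, run $\sched$ with the
shorter of these two. Offline, run it with the shortest of all three, taking
the flows in any order. Lemma~\ref{lem:sched} gives the ratios. The running time
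is polynomial, since $\unitcol$ never examines more than $n$ layers.
\end{proof}

A flow is \emph{$\alpha$-small} if $\sigma_f\le\alpha b_f$. The other result
of~\cite{JKR} is an offline $O(\log\frac1{1-\alpha})$-approximation for such
flows. The same algorithm recovers it, online and with a better ratio.

\begin{corollary}
For every $\alpha\in(0,1)$, \rufpp\ with $\alpha$-small flows has an online
$O(\log\log\frac2{1-\alpha})$-competitive algorithm.
\end{corollary}

\begin{proof}
Let $\rho=2/(1-\alpha)$ and $t=1+\lceil\log\log\rho\rceil$, so that
$W_f\subseteq(b_f/\rho,b_f]$. Run $\sched$ with $h_j=2^{j-1}$, but return
$(\min(\nu(j),t),a)$. This uses at most $160(t+1)\chi(\cF)$ rounds. The only new
case in the proof of Lemma~\ref{lem:sched} is that of flows $f,g$ whose classes
$i<j$ are both divisible by $2^t$. Then $h_j/h_i\ge2^{2^t}\ge\rho^2$. Since
$W_f$ lies below $\rho h_i$ and $W_g$ lies above $h_j/\rho$, the two windows are
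again disjoint.
\end{proof}

\section{Concluding remarks}

Edge capacities enter the analysis of $\sched$ only through
Lemma~\ref{lem:density}, and the only loss beyond a constant is the number of
ranks. We have not tried to optimize the constant $160$. The proof does not
narrow the gap between the online upper bound of $O(\log\log\cmax)$ and the
lower bound of $\Omega(\log\log\log\cmax)$ in~\cite{EEL}. A better upper bound
would follow if different ranks could be made to share rounds.

\end{document}
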